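\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bL{\mathbb{L}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\def\fa{\mathfrak{a}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Stokes system with discontinuous density]{Conormal derivative problems for nonstationary Stokes system with discontinuous density}
\author{Claude}
\date{Autonomous unpublished manuscript}

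\begin{abstract}
We establish maximal $L_r(L_q)$ regularity, for all $q,r\in(1,\infty)$, for the time-dependent Stokes system with the conormal or traction boundary condition on bounded Reifenberg flat domains.
The density and the viscosity may both be merely measurable in one local direction, and their jumps need not be small.
We also show that the principle ``weak Neumann implies Stokes'' is false for variable density: the weighted Helmholtz projection can be bounded on every $L_s$ while the Stokes resolvent estimate fails in $L_q$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with $L_q$ estimates for the linearized equations of an incompressible fluid whose density and viscosity are discontinuous:
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
\dv u&=0 &&\text{in }(0,T)\times\Omega,\\
-\rho u_t+\cL u+\nabla p&=f+D_\alpha f^\alpha &&\text{in }(0,T)\times\Omega,\\
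\cB u+np&=f^\alpha n_\alpha &&\text{on }(0,T)\times\partial\Omega,
\end{aligned}
\right.
\end{equation}
with $u(0,\cdot)=0$.
Here $\Omega\subset\bR^d$ is a bounded domain with outward normal $n$, the density is $\rho=\rho(x)$, and
$$
\cL u=D_\alpha(A^{\alpha\beta}(x)D_\beta u),\qquad \cB u=A^{\alpha\beta}D_\beta u\,n_\alpha .
$$
Ellipticity is required only on symmetric matrices, so the usual viscous stress with the traction condition of a free surface is included.
On each small ball, $\rho$ and $A^{\alpha\beta}$ are assumed to be close in the mean to measurable functions of one coordinate.
This allows fluids made of arbitrarily many layers, and interfaces which are only Reifenberg flat.

The stationary problem for such coefficients was solved by Dong--Kim \cite{DK1,DK2} under the Dirichlet condition and by Choi--Dong--Kim \cite{CDK} under the conormal condition.
These papers are motivated by inhomogeneous and two-phase fluids, but the density does not appear in a stationary Stokes system.

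For the time-dependent problem with Neumann type conditions on regular domains, we refer to Shibata--Shimizu \cite{SS}, Shibata \cite{Shi}, and, for viscosities in Sobolev spaces, Abels--Terasawa \cite{AT}.
Two fluids separated by a regular interface are treated in Pr\"uss--Simonett \cite{PS} and Maryani--Saito \cite{MS}.
When the density has no regularity, $L_q$ maximal regularity is usually obtained by assuming its oscillation to be small; see Danchin--Mucha \cite{DM}.
For constant density and viscosity, the no-slip problem was studied on Lipschitz domains by Shen \cite{Sh12} and on $C^1$ domains by Geng--Shen \cite{GS} and Liang \cite{Li}.
Tolksdorf obtained restricted ranges of $q$ for Neumann conditions on convex domains \cite{T20} and for measurable viscosity in $\bR^d$ \cite{T22}.
Interior estimates for VMO viscosity are due to Dong--Phan \cite{DP}.

We prove that the hypotheses of \cite{CDK}, imposed on the pair $(A,\rho)$, give the solvability of \eqref{eq:main} in $L_r(L_q)$ for all $q,r\in(1,\infty)$, together with maximal regularity; see Theorems \ref{MT1} and \ref{MT2}.
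As far as we know, even the interior estimates are new when the density is a measurable function of one variable.
We do not treat coefficients depending on time, or interfaces which meet $\partial\Omega$ transversally.

One might expect the density to enter only through the Helmholtz projection, that is, through the scalar operator $\dv(\rho^{-1}\nabla\,\cdot)$.
For constant density on regular domains, the solvability of the scalar problem does imply maximal regularity.
This is the principle ``weak Neumann implies Stokes'' of Geissert--Heck--Hieber--Sawada \cite{GHHS}, and analogous conditional results for free boundaries and two fluids are given in \cite{Shi,MS}.
Theorem \ref{MT3} shows that the principle fails for general densities, already on a disc with constant viscosity.
The reason is that the scalar operator sees the homogenized limit of $\rho^{-1}$, whereas below the viscous length the Stokes system sees the arithmetic mean of $\rho$.
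In particular, Theorem \ref{MT1} does not follow from the boundedness of the projection alone.

We work with the resolvent problem and estimate the single quantity $|Du|+|\lambda|^{1/2}|u|$.
Although the pressure may be of size $|\lambda||u|$, this quantity satisfies local estimates which are uniform in $\lambda$.
The main one is an $L_\infty$ bound for layered density and viscosity, in which the normal stress acts as a bounded force in a stiff ordinary differential equation.
Near the boundary, the even reflection of test functions used in \cite{CDK} would leave a pressure term which is not small for large $\lambda$.
We use a divergence-free reflection, which removes the pressure altogether.
The remaining tools are known.
Reverse H\"older inequalities for the Stokes resolvent go back to \cite{Sh12}, the tangential differentiation follows \cite{DK1,CDK}, and the level set argument is that of Caffarelli--Peral \cite{CP}.
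We apply the latter to square sums, as in Tolksdorf \cite{T18}.

Section \ref{S2} contains the assumptions and the main theorems.
Section \ref{S3} is devoted to $W^1_2$ estimates and a reverse H\"older's inequality, and Section \ref{S4} to the $L_\infty$ estimate.
Theorems \ref{MT1} and \ref{MT2} are proved in Section \ref{S5}, and Theorem \ref{MT3} in Section \ref{S6}.
A local Korn inequality is proved in the Appendix.

\section{Main results}\label{S2}

Let $d\ge2$. We write $x=(x_1,x')$, $\Omega_R(x)=\Omega\cap B_R(x)$, and $B_R^+=B_R\cap\{x_1>0\}$.
The average of $h$ over a set $E$ is $(h)_E$.
The unknowns and the data are complex valued.
We set $(Du)_{i\alpha}=D_\alpha u_i$, $(A\xi)_{i\alpha}=A^{\alpha\beta}_{ij}\xi_{j\beta}$, and $F=(f^\alpha_i)$.
The symmetric part of a matrix $\xi$ is $\xi^{\rm sym}$, and $\cD u=(Du)^{\rm sym}$.

The coefficients are real and measurable on $\bR^d$, and for some $\delta\in(0,1]$ they satisfy
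\begin{equation}\label{eq:ell}
|A\xi|\le\delta^{-1}|\xi|,\qquad A\xi\cdot\xi\ge\delta|\xi^{\rm sym}|^2,\qquad \delta\le\rho\le\delta^{-1}
\end{equation}
for all $\xi\in\bR^{d\times d}$.
This covers the strongly elliptic coefficients of \cite{CDK}, as well as $A\xi=2\mu(x)\xi^{\rm sym}$.

\begin{assumption}[$\gamma$]\label{ass}
There is $R_0\in(0,1]$ with the following properties.
\begin{enumerate}[$(i)$]
\item If $R\le R_0$ and $B_R(x_0)\subset\Omega$, then in some orthonormal coordinate system there are $A_0=A_0(x_1)$ and $\rho_0=\rho_0(x_1)$ satisfying \eqref{eq:ell} and
\begin{equation}\label{eq:bmo}
\big(|A-A_0|+|\rho-\rho_0|\big)_{B_R(x_0)}\le\gamma .
\end{equation}
\item If $R\le R_0$ and $x_0\in\partial\Omega$, then in some orthonormal coordinate system \eqref{eq:bmo} holds for such a pair $(A_0,\rho_0)$, and
$$
B_R(x_0)\cap\{x_1>x_{01}+\gamma R\}\subset\Omega_R(x_0)\subset\{x_1>x_{01}-\gamma R\}.
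$$
\end{enumerate}
\end{assumption}

We always take $\gamma\le1/48$ so small, depending on $d$, that $\Omega$ is a Sobolev extension domain; see \cite{LMS}.

The resolvent problem associated with \eqref{eq:main} is
\begin{equation}\label{eq:res}
\left\{
\begin{aligned}
\dv u&=0 &&\text{in }\Omega,\\
-\lambda\rho u+\cL u+\nabla p&=f+D_\alpha f^\alpha &&\text{in }\Omega,\\
\cB u+np&=f^\alpha n_\alpha &&\text{on }\partial\Omega .
\end{aligned}
\right.
\end{equation}
Set
$$
\fa(u,\phi)=\int_\Omega\big(\lambda\rho u\cdot\bar\phi+ADu\cdot D\bar\phi\big)\,dx,\qquad
\ell(\phi)=\int_\Omega\big(F\cdot D\bar\phi-f\cdot\bar\phi\big)\,dx .
$$
A pair $(u,p)\in W^1_q(\Omega)^d\times L_q(\Omega)$ is a solution of \eqref{eq:res} if $\dv u=0$ and
\begin{equation}\label{eq:weak}
\fa(u,\phi)+\int_\Omega p\dv\bar\phi\,dx=\ell(\phi)\quad\text{for all }\phi\in W^1_{q'}(\Omega)^d ,
\end{equation}
where $q'=q/(q-1)$. We use the notation
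$$
U_\lambda[u]=|Du|+|\lambda|^{1/2}|u|,\qquad G_\lambda[f,F]=|F|+|\lambda|^{-1/2}|f| .
$$

\begin{theorem}\label{MT1}
Let $q\in(1,\infty)$ and $\operatorname{diam}\Omega\le K$.
There is $\gamma=\gamma(d,\delta,q)>0$ such that, under Assumption \ref{ass} $(\gamma)$, problem \eqref{eq:res} has a unique solution $(u,p)\in W^1_q(\Omega)^d\times L_q(\Omega)$ whenever $\re\lambda\ge1$ and $f,F\in L_q(\Omega)$.
For any finite family of such parameters $\lambda_k$, data $(f_k,F_k)$, and solutions $u_k$,
\begin{equation}\label{eq:Rbound}
\Big\|\Big(\sum_kU_{\lambda_k}[u_k]^2\Big)^{1/2}\Big\|_{L_q(\Omega)}
\le N\Big\|\Big(\sum_kG_{\lambda_k}[f_k,F_k]^2\Big)^{1/2}\Big\|_{L_q(\Omega)},
\end{equation}
where $N=N(d,\delta,q,R_0,K)$.
\end{theorem}

Let $\bL_{q,r}=L_r((0,T);L_q(\Omega))$.
A divergence-free $u$ with $u,Du\in\bL_{q,r}$ is a weak solution of \eqref{eq:main} with zero initial value if
$$
\int_0^T\!\!\int_\Omega\big(-\rho u\cdot\phi_t+ADu\cdot D\phi\big)\,dx\,dt=\int_0^T\!\!\int_\Omega\big(F\cdot D\phi-f\cdot\phi\big)\,dx\,dt
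$$
for all divergence-free $\phi$ with $\phi,\phi_t,D\phi\in\bL_{q',r'}$ and $\phi(T,\cdot)=0$.

\begin{theorem}\label{MT2}
Under the hypotheses of Theorem \ref{MT1}, let $r\in(1,\infty)$, $T\in(0,\infty)$, and $f,F\in\bL_{q,r}$.
Then \eqref{eq:main} has a unique weak solution with zero initial value, and
$$
\|u\|_{\bL_{q,r}}+\|Du\|_{\bL_{q,r}}\le N\big(\|f\|_{\bL_{q,r}}+\|F\|_{\bL_{q,r}}\big).
$$
The pressure has the form $p=p_1+\partial_tp_2$ with $p_1,p_2\in\bL_{q,r}$.
If $F=0$, then
$$
\|u_t\|_{\bL_{q,r}}+\|p\|_{\bL_{q,r}}\le N\|f\|_{\bL_{q,r}} .
$$
Here $N=N(d,\delta,q,r,R_0,K,T)$.
\end{theorem}

\begin{remark}
Let $X_q$ be the closure in $L_q(\Omega)^d$ of the divergence-free fields in $W^1_q(\Omega)^d$.
For $g\in X_q$, let $S_\lambda g$ be the solution of \eqref{eq:res} with $f=-\rho g$ and $F=0$.
These operators satisfy the resolvent identity, and $\|\lambda S_\lambda\|\le N$ by Theorem \ref{MT1}.
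If $g\in W^1_q(\Omega)^d$ is divergence free, then $\lambda S_\lambda g-g$ solves \eqref{eq:res} with $f=0$ and $F=-ADg$, so it tends to zero in $L_q$ as $\lambda\to\infty$.
Hence $S_\lambda$ is the resolvent of the generator of an analytic semigroup on $X_q$.
\end{remark}

The Helmholtz decomposition adapted to \eqref{eq:res} is $f=\rho w+\nabla P$, where $\dv w=0$ and $P=0$ on $\partial\Omega$.
Part $(a)$ of the next theorem says that it holds in every $L_s$.

\begin{theorem}\label{MT3}
Let $q\in(1,\infty)$, $q\ne2$, $\Omega=B_1\subset\bR^2$, and $\cL=\Delta$.
There is a density $\rho$, taking three positive values, with the following properties.
\begin{enumerate}[$(a)$]
\item For every $s\in(1,\infty)$ and $g\in L_s(\Omega)^2$, there is a unique $P\in\mathring W^1_s(\Omega)$ with $\dv(\rho^{-1}\nabla P)=\dv g$, and $\|\nabla P\|_{L_s(\Omega)}\le N_s\|g\|_{L_s(\Omega)}$.
\item There is no constant $N$ such that the $W^1_2$ solutions of \eqref{eq:res} with $F=0$ satisfy
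\begin{equation}\label{eq:false}
\lambda\|u\|_{L_q(\Omega)}\le N\|f\|_{L_q(\Omega)}\quad\text{for all }\lambda\ge1,\ f\in L_\infty(\Omega)^2 .
\end{equation}
\end{enumerate}
\end{theorem}

\section{Auxiliary results}\label{S3}

In this section we use only \eqref{eq:ell} and the flatness of $\partial\Omega$.
Unless otherwise stated, $N$ and $c$ depend only on $d$ and $\delta$, and $\lambda\neq0$ satisfies $\re\lambda\ge0$.
We write $\Lambda=|\lambda|^{1/2}$ and $U[u]=U_\lambda[u]$.

A ball $B=B_R(x_0)$ is called \emph{admissible} if $R\le R_0/16$ and either $B_{2R}(x_0)\subset\Omega$ or $x_0\in\partial\Omega$.
In the second case both $|\Omega\cap B|$ and $|B\setminus\Omega|$ are comparable to $R^d$.
Let
$$
X(B)=\{\phi\in W^1_2(\Omega)^d:\phi=0\text{ in }\Omega\setminus B\},\qquad V(B)=\{\phi\in X(B):\dv\phi=0\}.
$$
Fix $s_0=2d/(d+1)$.
For admissible balls we have the Poincar\'e inequality
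\begin{equation}\label{eq:poincare}
\big(|u-(u)_{\Omega_R(x_0)}|^2\big)^{1/2}_{\Omega_R(x_0)}\le NR\big(|Du|^{s_0}\big)^{1/s_0}_{\Omega_{2R}(x_0)}
\end{equation}
and Korn's inequality
\begin{equation}\label{eq:korn}
\|D\phi\|_{L_2(\Omega)}\le N\|\cD\phi\|_{L_2(\Omega)},\qquad\phi\in X(B).
\end{equation}
Both are classical in the interior.
At the boundary, \eqref{eq:poincare} follows from \cite[Theorem 3.3]{CDK}, and \eqref{eq:korn} is Lemma \ref{lem:korn}.

\subsection{$W^1_2$-solvability}

\begin{lemma}\label{lem:coer}
If $B$ is admissible and $\phi\in X(B)$, then
\begin{equation}\label{eq:coer}
|\fa(\phi,\phi)|\ge c\|U[\phi]\|_{L_2(\Omega)}^2 .
\end{equation}
If $\re\lambda\ge1$, the same holds for all $\phi\in W^1_2(\Omega)^d$, with $c=c(d,\delta,R_0)$.
\end{lemma}

\begin{proof}
By \eqref{eq:ell} and \eqref{eq:korn}, $\re\fa(\phi,\phi)\ge c\|D\phi\|_{L_2}^2$.
Moreover,
$$
\delta\Lambda^2\|\phi\|_{L_2}^2\le|\fa(\phi,\phi)|+\delta^{-1}\|D\phi\|_{L_2}^2 .
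$$
This gives \eqref{eq:coer}.
For general $\phi$, a partition of unity and \eqref{eq:korn} yield $\|D\phi\|_{L_2}\le N\|\cD\phi\|_{L_2}+NR_0^{-1}\|\phi\|_{L_2}$.
If $\re\lambda\ge1$, the square of the right-hand side is controlled by $\re\fa(\phi,\phi)$, and we conclude in the same way.
\end{proof}

By the Lax--Milgram lemma, for $\re\lambda\ge1$ and $f,F\in L_2(\Omega)$ there is a unique divergence-free $u\in W^1_2(\Omega)^d$ such that $\fa(u,\phi)=\ell(\phi)$ for all divergence-free $\phi\in W^1_2(\Omega)^d$.
We call it the energy solution. It satisfies
\begin{equation}\label{eq:energy}
\|U[u]\|_{L_2(\Omega)}\le N(d,\delta,R_0)\|G_\lambda[f,F]\|_{L_2(\Omega)} .
\end{equation}

\subsection{Reverse H\"older's inequality}

A divergence-free $u\in W^1_2(\Omega)^d$ is called \emph{homogeneous in $B$} if $\fa(u,\phi)=0$ for all $\phi\in V(B)$.

\begin{lemma}\label{lem:pressure}
Let $u$ be homogeneous in an admissible ball $B$ of radius $R$.
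Then there is $p\in L_2(\Omega\cap B)$ such that $\fa(u,\phi)+\int p\dv\bar\phi\,dx=0$ for all $\phi\in X(B)$, and
\begin{equation}\label{eq:pressure}
(|p|^2)^{1/2}_{\Omega\cap B}\le N(|Du|^2)^{1/2}_{\Omega\cap B}+N\Lambda^2R\,(|u|^{s_0})^{1/s_0}_{\Omega\cap B}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g\in L_2(\Omega\cap B)$, with mean zero in the interior case.
In the boundary case, extend $g$ by a constant on $B\setminus\Omega$ so that its mean over $B$ vanishes. This increases its norm by a bounded factor.
There is $\psi\in\mathring W^1_2(B)^d$ with $\dv\psi=g$ and $\|D\psi\|_{L_2(B)}\le N\|g\|_{L_2}$.
Its restriction to $\Omega$ lies in $X(B)$, and $\fa(u,\psi)$ depends only on $g$.
Define $p$ by $\int p\bar g\,dx=-\fa(u,\psi)$, with $(p)_B=0$ in the interior case.
The Sobolev inequality $(|\psi|^{s_0'})_B^{1/s_0'}\le NR(|D\psi|^2)_B^{1/2}$ gives \eqref{eq:pressure}.
\end{proof}

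\begin{lemma}\label{lem:RH}
There is $q_0=q_0(d,\delta)>2$ such that, if $u$ is homogeneous in an admissible ball $B_R(x_0)$, then
$$
\big(U[u]^{q_0}\big)^{1/q_0}_{\Omega_{R/2}(x_0)}\le N\big(U[u]^2\big)^{1/2}_{\Omega_R(x_0)} .
$$
\end{lemma}

\begin{proof}
Let $B_r(x)$ be admissible with $B_{2r}(x)\subset B_R(x_0)$. We omit the center $x$.
Let $p$ be given by Lemma \ref{lem:pressure} in $B_r$, and set
$$
X=\big(U[u]^{s_0}\big)^{1/s_0}_{\Omega_{2r}},\qquad Y=\big(U[u]^2\big)^{1/2}_{\Omega_{2r}},
$$
so that $X\le Y$.
Put $v=u-m$, where $m=(u)_{\Omega_r}$ if $\Lambda r<1$ and $m=0$ if $\Lambda r\ge1$.
In the second case $r^{-1}|(u)_{\Omega_r}|\le NX$.
Thus in both cases \eqref{eq:poincare} and \eqref{eq:pressure} give
\begin{equation}\label{eq:XY}
\begin{gathered}
r^{-1}(|v|^2)^{1/2}_{\Omega_r}+\Lambda|m|\le NX,\qquad \Lambda(|v|^2)^{1/2}_{\Omega_r}\le NY,\\
(|p|^2)^{1/2}_{\Omega_r}\le NY+N\Lambda rX .
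\end{gathered}
\end{equation}
Take $\eta\in C_0^\infty(B_r)$ with $0\le\eta\le1$, $\eta=1$ on $B_{r/2}$, and $|\nabla\eta|\le N/r$.
We test with $\eta^2v$, whose divergence is $2\eta\nabla\eta\cdot v$, and obtain
$$
|\fa(\eta v,\eta v)|\le N\int_{\Omega_r}\Big(\Lambda^2|m||v|+\frac{|v|}{r}\big(|Du|+|p|\big)+\frac{|v|^2}{r^2}\Big)\,dx .
$$
By \eqref{eq:XY}, the right-hand side is at most $Nr^dXY$.
In particular, the term $N\Lambda rX$ in the bound for $p$ contributes $Nr^dX\Lambda(|v|^2)^{1/2}_{\Omega_r}\le Nr^dXY$.
Using \eqref{eq:coer} and $\Lambda|m|\le NX$, we get for every $\theta\in(0,1)$
$$
\big(U[u]^2\big)_{\Omega_{r/2}}\le NXY\le\theta Y^2+N\theta^{-1}X^2 .
$$
A small ball meeting $\Omega$ is contained in one half of an admissible ball of comparable radius.
Hence the zero extension of $U[u]$ satisfies the same inequality, with a fixed dilation factor, on all small balls in $B_R(x_0)$.
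Gehring's lemma, in the form \cite[Ch.~V, Proposition 1.1]{Gi}, completes the proof.
\end{proof}

\section{$L_\infty$ estimates}\label{S4}

Let $A_0(x_1)$ and $\rho_0(x_1)$ satisfy \eqref{eq:ell}.
Throughout this section, $Q_R$ stands either for $B_R$ or for $B_R^+$.
Let $\fa_0$ be the form $\fa$ with coefficients $(A_0,\rho_0)$, integrated over $Q_1$.
Let $V(Q_1)$ be the space of divergence-free fields in $W^1_2(Q_1)^d$ which vanish on the spherical part of $\partial Q_1$.
The analogues of Lemmas \ref{lem:coer} and \ref{lem:pressure} hold in $Q_R$, with the same proofs.

\begin{lemma}\label{lem:Linf}
Let $\re\lambda\ge0$, $\lambda\neq0$.
If $v\in W^1_2(Q_1)^d$ is divergence free and $\fa_0(v,\phi)=0$ for all $\phi\in V(Q_1)$, then
$$
\|U[v]\|_{L_\infty(Q_{1/4})}\le N\|U[v]\|_{L_2(Q_1)},
$$
where $N=N(d,\delta)$ is independent of $\lambda$.
\end{lemma}

\begin{proof}
Let $p$ be the pressure of $v$, and set $E=\|U[v]\|_{L_2(Q_1)}$.

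\emph{Step 1: tangential derivatives.}
Fix $j\ge2$ and $R_1\in(3/4,1)$.
Let $v_h$ and $p_h$ be the difference quotients in the direction $e_j$, with $|h|<1-R_1$.
They solve the same system in $Q_{R_1}$.
Put $\Phi(R)=\|U[v_h]\|_{L_2(Q_R)}$ for $3/4\le R\le R_1$.

We estimate $p_h$ as in Lemma \ref{lem:pressure}, but in the zero order term we move the difference quotient onto the test function $\psi\in\mathring W^1_2(B_R)^d$.
This is possible because $\rho_0$ does not depend on $x_j$, and it gives
$$
\Big|\lambda\int\rho_0v_h\cdot\bar\psi\,dx\Big|\le N\Lambda^2\|v\|_{L_2(Q_1)}\|D\psi\|_{L_2(B_R)} .
$$
Therefore
\begin{equation}\label{eq:ph}
\|p_h-c_h\|_{L_2(Q_R)}\le N\Phi(R)+N\Lambda E,
\end{equation}
where $c_h=(p_h)_{B_R}$ for a ball and $c_h=0$ for a half ball.

Let $3/4\le r<R\le R_1$. Test the equation with $\eta^2v_h$, where $\eta$ is a cutoff function between $B_r$ and $B_R$.
By \eqref{eq:coer} and \eqref{eq:ph},
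$$
\Phi(r)^2\le\frac{N}{R-r}\|v_h\|_{L_2(Q_R)}\big(\Phi(R)+\Lambda E\big)+\frac{N}{(R-r)^2}\|v_h\|^2_{L_2(Q_R)} .
$$
Since $\|v_h\|_{L_2(Q_R)}\le E$ and $\Lambda\|v_h\|_{L_2(Q_R)}\le\Phi(R)$, it follows that
$$
\Phi(r)^2\le\tfrac12\Phi(R)^2+N(R-r)^{-2}E^2 .
$$
The usual iteration \cite[Ch.~V, Lemma 3.1]{Gi} gives $\Phi(r)\le NE/(R_1-r)$.

For a ball we must also bound $c_h$.
Fix $\zeta\in C_0^\infty(B_{1/2})$ with integral one. As $h\to0$,
$$
\int p_h\zeta\,dx\to-\int pD_j\zeta\,dx=\fa_0(v,\zeta e_j),
$$
and the limit is bounded by $N(1+\Lambda)E$.
Thus $(D_jv,D_jp)$ is again a solution on smaller balls, and we can repeat the argument.
For every $k\ge0$ we obtain
\begin{equation}\label{eq:tan}
\|U[D_{x'}^kv]\|_{L_2(Q_{3/4})}\le N_kE,\qquad \|D_{x'}^{k+1}p\|_{L_2(Q_{3/4})}\le N_k(1+\Lambda)E .
\end{equation}

Let $I=(-1/2,1/2)$ for a ball and $I=(0,1/2)$ for a half ball.
By the Sobolev embedding in $x'$ with values in $L_2(I)$, the bounds \eqref{eq:tan} also hold in $L_2(I)$ for each fixed $x'$ with $|x'|<1/2$.
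From now on we fix such an $x'$, and all norms are taken over $I$.

\emph{Step 2: the normal components.}
Write $v=(v_1,v')$ and $\sigma_{i\alpha}=(A_0Dv)_{i\alpha}+p\delta_{i\alpha}$.
Then $D_\alpha\sigma_{i\alpha}=\lambda\rho_0v_i$, and for a half ball $\sigma_{i1}=0$ at $x_1=0$.
Since $D_1v_1=-\sum_{j\ge2}D_jv_j$, the functions $D_{x'}v$ and $\Lambda v_1$ are bounded by $NE$ in $W^1_2(I)$.
Hence
\begin{equation}\label{eq:normal}
\|D_{x'}v\|_{L_\infty}+\|D_1v_1\|_{L_\infty}+\Lambda\|v_1\|_{L_\infty}\le NE .
\end{equation}
The normal stress $S=\sigma_{11}$ satisfies
$$
D_1S=\lambda\rho_0v_1-\sum_{j\ge2}D_j(A_0Dv)_{1j},
$$
and the right-hand side does not contain the pressure.
By \eqref{eq:tan},
\begin{equation}\label{eq:S}
\|D_{x'}S\|_{L_\infty}\le N\|D_{x'}S\|_{W^1_2}\le N(1+\Lambda)E .
\end{equation}

\emph{Step 3: the tangential components.}
Let $\tau=(\sigma_{i1})_{i\ge2}$.
We substitute $p=S-(A_0Dv)_{11}$ in the remaining equations and find
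\begin{equation}\label{eq:ode}
\lambda\rho_0v'-D_1\tau=D_{x'}S+g,\qquad \tau=aD_1v'+b .
\end{equation}
Here $a=((A_0)^{11}_{ij})_{i,j\ge2}$, $|g|\le N|DD_{x'}v|$, and $|b|\le N|D_{x'}v|$.
By \eqref{eq:ell}, $a\xi\cdot\xi\ge(\delta/2)|\xi|^2$ for $\xi\in\bR^{d-1}$.
By \eqref{eq:tan} and \eqref{eq:normal},
\begin{equation}\label{eq:gb}
\|g\|_{L_2}+\|\tau\|_{L_2}+\Lambda\|v'\|_{L_2}+\Lambda\|b\|_{L_2}+\|b\|_{L_\infty}\le NE .
\end{equation}
It remains to show that
\begin{equation}\label{eq:goal}
\Lambda|v'(z)|+|\tau(z)|\le NE\quad\text{for }z\in I,\ |z|\le1/4 ,
\end{equation}
because $D_1v'=a^{-1}(\tau-b)$.
If $\Lambda\le1$, then \eqref{eq:ode} shows that $\Lambda v'$ and $\tau$ are bounded by $NE$ in $W^1_2(I)$, and \eqref{eq:goal} follows.

Let $\Lambda>1$.
Take $\chi\in C_0^\infty(-1/2,1/2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-3/8,3/8]$.
For a small $\kappa>0$, set
$$
\omega(x_1)=\chi(x_1)e^{-\kappa\Lambda|x_1-z|},\qquad J=\int_I\omega^2\big(\Lambda^2|v'|^2+|D_1v'|^2\big)\,dx_1 .
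$$
Multiply the first equation in \eqref{eq:ode} by $\omega^2\bar v'$ and integrate by parts.
There is no boundary term, since $\tau(0)=0$ for a half ball.
As in Lemma \ref{lem:coer}, the form
$$
\int_I\omega^2\big(\lambda\rho_0|v'|^2+aD_1v'\cdot D_1\bar v'\big)\,dx_1
$$
has modulus at least $cJ$.
Using $|\omega D_1\omega|\le\kappa\Lambda\omega^2+N$ and Young's inequality, we get
$$
J\le N\kappa J+\frac{N}{\Lambda^2}\int_I\omega^2\big(|D_{x'}S|^2+|g|^2\big)\,dx_1+N\|b\|_{L_2}^2+N\|\tau\|_{L_2}\|v'\|_{L_2}.
$$
Fix $\kappa$ so that the first term on the right is absorbed.
Since $\int\omega^2\,dx_1\le N/\Lambda$, the bounds \eqref{eq:S} and \eqref{eq:gb} give $J\le NE^2/\Lambda$.

Let $I'\subset I$ be an interval of length $1/(8\Lambda)$ containing $z$.
On $I'$ we have $\omega\ge c$.
The bound for $J$, together with \eqref{eq:S}--\eqref{eq:gb}, yields
$$
\big(\Lambda|v'|+|\tau|\big)_{I'}+\int_{I'}\big(\Lambda|D_1v'|+|D_1\tau|\big)\,dx_1\le NE .
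$$
This implies \eqref{eq:goal}, and the lemma is proved.
\end{proof}

Dilating $Q_1$ only multiplies $\lambda$ by a positive number. Hence the lemma holds on every $Q_R$ with the $L_2$ norm replaced by the $L_2$ average.

\section{$L_q$-estimates for Stokes system}\label{S5}

\begin{proposition}\label{prop:dec}
Suppose that Assumption \ref{ass} $(\gamma)$ holds.
Let $u$ be the energy solution of \eqref{eq:res}, and write $G=G_\lambda[f,F]$.
For every admissible ball $B=B_R(x_0)$ there are nonnegative functions $W$ and $Z$ such that $U[u]\le W+Z$ in $\Omega_{R/32}(x_0)$ and
\begin{align*}
(W^2)_{\Omega_{R/32}(x_0)}&\le N\gamma^{1-2/q_0}\big(U[u]^2\big)_{\Omega_R(x_0)}+N(G^2)_{\Omega_R(x_0)},\\
\|Z\|^2_{L_\infty(\Omega_{R/32}(x_0))}&\le N\big(U[u]^2+G^2\big)_{\Omega_R(x_0)},
\end{align*}
where $N=N(d,\delta)$.
\end{proposition}

\begin{proof}
We omit the center $x_0$.
By Lemma \ref{lem:coer}, there is $z\in V(B)$ such that $\fa(z,\phi)=\ell(\phi)$ for all $\phi\in V(B)$, and $\|U[z]\|_{L_2}\le N\|G\|_{L_2(\Omega_R)}$.
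Then $u^0=u-z$ is homogeneous in $B$.
With $r=R/2$, Lemma \ref{lem:RH} gives
\begin{equation}\label{eq:u0}
\big(U[u^0]^{q_0}\big)^{2/q_0}_{\Omega_r}\le N\big(U[u]^2+G^2\big)_{\Omega_R}.
\end{equation}
We use the coordinates and the pair $(A_0,\rho_0)$ given by Assumption \ref{ass} for $B_r(x_0)$.

Suppose first that $x_0\in\partial\Omega$.
Move the origin to $x_0+\gamma re_1$, and let $Q=B^+_{r/2}(0)$. Then $Q\subset\Omega_r(x_0)$.
We define $\fa_0$ and $V(Q)$ on $Q$ as in Section \ref{S4}.
Extend $\phi\in V(Q)$ by zero to $\{x_1>0\}$, and for $x_1<0$ set
\begin{align*}
\tilde\phi_1(x)&=3\phi_1(-x_1,x')-2\phi_1(-2x_1,x'),\\
\tilde\phi'(x)&=-3\phi'(-x_1,x')+4\phi'(-2x_1,x').
\end{align*}
The traces on $\{x_1=0\}$ agree, and for $x_1<0$
$$
\dv\tilde\phi(x)=-3(\dv\phi)(-x_1,x')+4(\dv\phi)(-2x_1,x')=0 .
$$
The resulting extension $\tilde\phi$ vanishes outside $B_{r/2}(0)\subset B_r(x_0)$.
Hence its restriction to $\Omega$ belongs to $V(B)$, and $\|U[\tilde\phi]\|_{L_2}\le N\|U[\phi]\|_{L_2(Q)}$.

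Since $\fa(u^0,\tilde\phi)=0$, we have
$$
|\fa_0(u^0,\phi)|=|\fa_0(u^0,\phi)-\fa(u^0,\tilde\phi)|\le N\|\chi U[u^0]\|_{L_2(\Omega_r)}\|U[\phi]\|_{L_2(Q)},
$$
where $\chi=|A-A_0|+|\rho-\rho_0|+1_{\{x_1<0\}}$.
The function $\chi$ is bounded, and $(\chi)_{\Omega_r}\le N\gamma$ by Assumption \ref{ass}.
H\"older's inequality and \eqref{eq:u0} give
\begin{equation}\label{eq:small}
\big(\chi^2U[u^0]^2\big)_{\Omega_r}\le N\gamma^{1-2/q_0}\big(U[u]^2+G^2\big)_{\Omega_R}.
\end{equation}

Let $w\in V(Q)$ satisfy $\fa_0(w,\phi)=\fa_0(u^0,\phi)$ for all $\phi\in V(Q)$.
By coercivity,
$$
\|U[w]\|_{L_2(Q)}\le N\|\chi U[u^0]\|_{L_2(\Omega_r)} .
$$
Lemma \ref{lem:Linf} applies to $v=u^0-w$ and bounds $U[v]$ on $B^+_{r/8}(0)$.
This set contains $\Omega_{R/32}(x_0)\cap\{x_1>0\}$.
The assertion follows from \eqref{eq:small} with
$$
W=U[z]+U[w]1_Q+U[u^0]1_{\{x_1<0\}},\qquad Z=U[v]1_Q .
$$

In the interior case we take $Q=B_{r/2}(x_0)$, extend test functions by zero, and omit the terms containing $1_{\{x_1<0\}}$.
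\end{proof}

We record the level set argument in the form needed below.

\begin{lemma}\label{lem:level}
Let $s>1$, $L\ge1$, and $N_0,r_0>0$.
There is $\varepsilon=\varepsilon(d,s,N_0)\in(0,1)$ with the following property.
Let $h\in L_1(\bR^d)$ and $g\in L_s(\bR^d)$ be nonnegative.
Suppose that for each ball $B$ of radius at most $r_0$ there is $h_B\ge0$ such that
$$
h\le h_B+N_0(h+g)_{LB}\ \text{ in }B,\qquad (h_B)_B\le\varepsilon(h)_{LB}+N_0(g)_{LB}.
$$
Then $\|h\|_{L_s}\le N(\|g\|_{L_s}+\|h\|_{L_1})$, where $N=N(d,s,N_0,r_0)$.
\end{lemma}

\begin{proof}
Let $\cM$ be the uncentered maximal operator, and let $E(t)=\{\cM h>t\}$.
Then $|E(t)|\le N\|h\|_{L_1}/t$.
Take $t\ge t_0:=N(d)r_0^{-d}\|h\|_{L_1}$, and let $Q$ be a Whitney cube of $E(t)$.
There is a ball $B$ of radius at most $r_0$, with $|B|\le N|Q|$ and $Q\subset\frac12B$, which contains a point where $\cM h\le t$.

Suppose that $\cM g\le\varepsilon t$ at some point of $Q$.
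Then $(h)_{LB}\le t$ and $(g)_{LB}\le\varepsilon t$.
Consequently $\cM h\le\cM(h_B1_B)+N_1t$ on $Q$, where $N_1=N_1(d,N_0)$.
The weak $(1,1)$ inequality gives $|Q\cap E((N_1+1)t)|\le N\varepsilon|Q|$.
Summing over the cubes, we obtain
$$
|E((N_1+1)t)|\le N\varepsilon|E(t)|+|\{\cM g>\varepsilon t\}| .
$$
Multiply by $t^{s-1}$ and integrate over $(t_0,t_1)$.
If $N\varepsilon(N_1+1)^s\le1/2$, the first term on the right can be absorbed.
The levels below $(N_1+1)t_0$ contribute at most $Nt_0^{s-1}\|h\|_{L_1}$.
We let $t_1\to\infty$ and apply the maximal function theorem to $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT1}]
We first prove \eqref{eq:Rbound} for energy solutions with data in $L_2\cap L_q$.
For $q=2$ this is \eqref{eq:energy}.

\emph{Case 1.} $q>2$.
Set
$$
h=1_\Omega\sum_kU_{\lambda_k}[u_k]^2,\qquad g=1_\Omega\sum_kG_{\lambda_k}[f_k,F_k]^2 .
$$
Let $B$ be a ball of radius $r\le2^{-16}R_0$ which meets $\Omega$.
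There is an admissible ball $B_R(x_0)$ with $B\subset B_{R/32}(x_0)$ and $B_R(x_0)\subset2^{12}B$.
Indeed, if $64B\subset\Omega$ we take $32B$. Otherwise we take $x_0\in\partial\Omega\cap64B$ and $R=2080r$.

Apply Proposition \ref{prop:dec} to each $u_k$ on this ball, and put $h_B=2\cdot1_\Omega\sum_kW_k^2$.
The constants in the proposition do not depend on $\lambda_k$, so its two inequalities can be summed in $k$.
Thus the hypotheses of Lemma \ref{lem:level} hold with $s=q/2$ and $N_0=N_0(d,\delta)$, provided that $\gamma=\gamma(d,\delta,q)$ is small.
By \eqref{eq:energy}, $\|h\|_{L_1}\le N\|g\|_{L_1}\le N\|g\|_{L_{q/2}}$, and \eqref{eq:Rbound} follows.

\emph{Case 2.} $q<2$.
For $H,F\in L_2(\Omega)$, let $u$ be the energy solution with $f=-\sqrt\lambda H$, and define
$$
\cT_\lambda(H,F)=(\sqrt\lambda u,Du).
$$
Then \eqref{eq:Rbound} says that $(\cT_{\lambda_k})_k$ is bounded on $L_q(\Omega;\ell_2)$.
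The adjoint of $\cT_\lambda$ is the same operator formed with $\bar\lambda$ and the transpose of $A$.
The transpose also satisfies \eqref{eq:ell} and Assumption \ref{ass}.
Hence \eqref{eq:Rbound} follows from Case 1 by duality.

We turn to existence.
For $q<2$ we approximate the data by $L_2$ functions.
In all cases we obtain a divergence-free $u\in W^1_q(\Omega)^d$ such that $\fa(u,\phi)=\ell(\phi)$ for all divergence-free $\phi\in W^1_{q'}\cap W^1_2$.

Let $\Gamma$ be the fundamental solution of the Laplacian, and put $\Psi g=\nabla\Gamma*(g1_\Omega)$.
The operator $\Psi$ is bounded from $L_s(\Omega)$ to $W^1_s(\Omega)^d$ for every $s\in(1,\infty)$, and $\dv\Psi g=g$.
Define $p\in L_q(\Omega)$ by
\begin{equation}\label{eq:pdef}
\int_\Omega p\bar g\,dx=\ell(\Psi g)-\fa(u,\Psi g),\qquad g\in L_{q'}(\Omega).
\end{equation}
Since $\phi-\Psi\dv\phi$ is divergence free, \eqref{eq:weak} holds for all $\phi\in W^1_{q'}\cap W^1_2$.
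These functions are dense in $W^1_{q'}$ because $\Omega$ is an extension domain, so $(u,p)$ is a solution.

Finally, let $(u,p)$ be a solution with zero data.
Solve the adjoint problem in $W^1_{q'}\times L_{q'}$ with an arbitrary bounded force $\psi$, and test each equation with the solution of the other.
This gives $\int u\cdot\bar\psi\,dx=0$.
Hence $u=0$, and $p=0$ by \eqref{eq:pdef}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT2}]
On $L_q$ spaces, the square function estimate \eqref{eq:Rbound} is equivalent to the $R$-boundedness of $\{\cT_\lambda:\re\lambda\ge1\}$.
Let $\Pi(H,F)=(H,0)$.
The family $\cT_\lambda$ is holomorphic, and differentiation of the equation gives
$$
\lambda\partial_\lambda\cT_\lambda=\tfrac12\Pi\cT_\lambda+\cT_\lambda\big(\tfrac12\Pi-\rho\Pi\cT_\lambda\big).
$$
This family is therefore also $R$-bounded.
By Weis's theorem \cite{We}, an operator-valued function $m$ is a Fourier multiplier on $L_r(\bR;L_q)$ if $\{m(\tau)\}$ and $\{\tau m'(\tau)\}$ are $R$-bounded.
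It applies to $m(\tau)=\cT_{1+i\tau}$ and to the scalar function $(1+i\tau)^{-1/2}$.

Suppose first that $f,F\in C_0^\infty((0,T);L_\infty(\Omega))$, with Laplace transforms $\hat f,\hat F$.
Let $\hat u(\lambda)$ be the solution of \eqref{eq:res} with data $\hat f(\lambda),\hat F(\lambda)$.
It decays faster than any power of $|\lambda|$, uniformly on $\{\re\lambda\ge1\}$.
Its inverse Laplace transform $u$ is thus smooth in $t$ with values in $W^1_q(\Omega)^d$, vanishes for $t\le0$, and solves \eqref{eq:main} at each time.
We have
$$
(\sqrt\lambda\hat u,D\hat u)=\cT_\lambda(-\lambda^{-1/2}\hat f,\hat F),
$$
and, if $F=0$,
$$
(\lambda\hat u,0)=\Pi\cT_\lambda(-\hat f,0).
$$
The multiplier theorem gives the estimates for $u$, $Du$, and $u_t$.

In \eqref{eq:pdef}, the only term containing $\lambda$ is $-\lambda\int\rho u\cdot\Psi\bar g\,dx$.
Hence $p=p_1+\partial_tp_2$, where $p_1$ is controlled in $L_q$ by $(Du,f,F)$, and $p_2$ is the image of $u$ under a time-independent bounded operator on $L_q$.
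This proves the assertions about $p$.
General data are treated by approximation.

For uniqueness, let $u$ be a weak solution with zero data, and let $\psi\in C_0^\infty((0,T)\times\Omega)^d$.
The backward adjoint problem with force $\psi$ has a solution $\phi$ with $\phi(T,\cdot)=0$ and $\phi,\phi_t,D\phi\in\bL_{q',r'}$.
Use $\phi$ as a test function for $u$, and $u(t,\cdot)$ as a test function for $\phi(t,\cdot)$.
We obtain $\iint u\cdot\psi\,dx\,dt=0$, so $u=0$.
\end{proof}

\section{A counterexample}\label{S6}

We use the neutral coated discs of Hashin--Shtrikman \cite{HS}, the checkerboard singularity of Kellogg \cite{Ke}, and the following large-scale Lipschitz estimate.
It is the deterministic part of Gloria--Neukamm--Otto \cite[Theorem 1]{GNO}, specialized to the plane, and it goes back to Avellaneda--Lin \cite{AL}.
We write $\nabla^\perp=(-D_2,D_1)$.

\begin{lemma}\label{lem:GNO}
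Let $a$ be a measurable function on $\bR^2$, bounded between two positive constants.
Suppose that $\phi_j,\sigma_j\in W^1_{2,{\rm loc}}(\bR^2)$ satisfy
$$
a(e_j+\nabla\phi_j)=e_j+\nabla^\perp\sigma_j,\qquad j=1,2 .
$$
There are $c_*,N>0$, depending only on the bounds of $a$, such that the following holds.
If $|\phi_j|+|\sigma_j|\le c_*R$ on $B_R(x)$ for all $R\ge r_*$, then every weak solution of $\dv(a\nabla P)=0$ in $B_R(x)$ satisfies
$$
(|\nabla P|^2)_{B_r(x)}\le N(|\nabla P|^2)_{B_R(x)},\qquad r_*\le r\le R .
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{MT3}]
For $\lambda\ge1$, the map $f\mapsto u$ is symmetric in $L_2$. By duality we may assume that $q>2$.

\emph{Step 1: the density.}
For a large $M$, let
$$
\kappa=\frac{M-1}{M+1},\qquad a_2=\frac{4+\kappa}{4-\kappa}\le\frac53,\qquad a_1=\frac{a_2}{M}.
$$
Let $a_*$ be $a_1$ for $|y|<1/2$, $a_2$ for $1/2<|y|<1$, and $1$ for $|y|>1$.
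In the same three regions, let $\chi$ be
$$
\frac{4(1+\kappa)}{4+\kappa},\qquad\frac{4+\kappa|y|^{-2}}{4+\kappa},\qquad1 .
$$
The functions $y_j\chi$ are harmonic in each region.
They and their fluxes $a_*\partial_{|y|}(y_j\chi)$ are continuous across the two circles.
Hence $\dv(a_*\nabla(y_j\chi))=0$ in $\bR^2$.

For each integer $k\ge k_0$, consider the squares of the grid $4^{-k}\mathbb Z^2$ which are contained in
$$
\{2^{-k-1}<|x|<2^{-k},\ x_1x_2>0\}.
$$
In each square place the concentric disc of radius $4^{-k-1}$, and on it let $a$ be the translated and rescaled copy of $a_*|_{B_1}$.
Put $a=1$ elsewhere, and let $\rho=1/a$.

On each square the mean of $\rho$ is the same number $\bar M$, and $\bar M\ge\frac{\pi}{64}\cdot\frac{3M}{5}$.
We fix $M$ so large that $\bar M>1$ and
\begin{equation}\label{eq:alpha}
\alpha:=\frac4\pi\arctan\bar M^{-1/2}<1-\frac2q .
\end{equation}
The integer $k_0$ is chosen in the next step.

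\emph{Step 2: proof of $(a)$.}
On each disc, let $\phi_j$ be the rescaled copy of $y_j(\chi-1)$, and let $\phi_j=0$ off the discs.
The restriction of $a(e_j+\nabla\phi_j)-e_j$ to one disc, extended by zero, is bounded and divergence free in $\bR^2$.
It therefore equals $\nabla^\perp\sigma_j$ for a Lipschitz function $\sigma_j$ vanishing outside that disc.
Summing over the discs, we obtain correctors as in Lemma \ref{lem:GNO}.
On each disc, $|\phi_j|+|\sigma_j|$ is at most $N$ times its radius.

Put $l(x)=\min\{|x|,2^{-k_0}\}^2$.
A disc meeting $B_R(x)$ has radius at most
$$
N\min\{|x|+R,2^{-k_0}\}^2\le Nl(x)+N2^{-k_0}R .
$$
Choose $L$ large, and then $k_0$ large.
Then Lemma \ref{lem:GNO} applies at every $x\ne0$ with $r_*=Ll(x)$, and $r_*\le|x|/2$.

In $B_{r_*}(x)$, the function $a$ jumps only across circles whose radii and mutual distances are bounded below by a fixed multiple of $r_*$.
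The classical gradient estimate for transmission problems across smooth interfaces thus applies on all smaller balls, with a uniform constant.
Combining the two ranges of scales, we obtain
$$
\|\nabla P\|^2_{L_\infty(B_{R/2})}\le N(|\nabla P|^2)_{B_R}
$$
for every ball $B_R$ and every solution of $\dv(a\nabla P)=0$ in $B_R$.
Near $\partial\Omega$ we have $a=1$, so the corresponding boundary estimate holds for solutions vanishing on $\partial\Omega$.

Now let $s>2$, and let $P\in\mathring W^1_2(\Omega)$ solve $\dv(a\nabla P)=\dv g$.
Given a small ball $B$, subtract from $P$ the solution of the same equation in $\Omega\cap2B$ with zero boundary values.
The energy estimate for this solution, and the gradient bound for the difference, verify the hypotheses of Lemma \ref{lem:level} for $|\nabla P|^21_\Omega$ and $|g|^21_\Omega$, with any $\varepsilon$.
This proves $(a)$ for $s>2$. The case $s<2$ follows by duality.

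\emph{Step 3: proof of $(b)$.}
The functions $\rho_k(x)=\rho(2^{-k}x)$ converge weak-$*$ in $L_\infty(\bR^2)$ to
$$
\bar\rho=\bar M\ \text{ in }\{x_1x_2>0\},\qquad\bar\rho=1\ \text{ in }\{x_1x_2<0\}.
$$
By \cite{Ke}, the equation $\dv(\bar\rho^{-1}\nabla P_0)=0$ has a nonzero solution $P_0\in W^1_{2,{\rm loc}}(\bR^2)$ which is homogeneous of degree $\alpha$.
Write $\bar\rho^{-1}\nabla P_0=\nabla^\perp\psi$, and take $\eta\in C_0^\infty(\bR^2)$ equal to one near the origin.
Set
$$
w_0=\nabla^\perp(\eta\psi),\qquad f=\nabla(\eta P_0)-\bar\rho w_0=P_0\nabla\eta-\bar\rho\psi\nabla^\perp\eta .
$$
Then $f$ is bounded with compact support, and $w_0\in L_2$ is divergence free.
By \eqref{eq:alpha}, $w_0\notin L_q$.

Suppose that \eqref{eq:false} holds, and fix $\lambda\ge1$.
For large $k$, let $u_k$ be the energy solution in $B_{2^k}$ with density $\rho_k$ and force $f$.
The energy identity and the rescaled inequality \eqref{eq:false} give
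$$
\lambda\|u_k\|_{L_2}+\lambda^{1/2}\|Du_k\|_{L_2}+\lambda\|u_k\|_{L_q}\le N,
$$
with $N$ independent of $k$ and $\lambda$.
A subsequence converges, weakly in $W^1_{2,\rm loc}$ and strongly in $L_{2,\rm loc}$, to a divergence-free field $u^\lambda$ on $\bR^2$ with the same bounds.
For every divergence-free $\phi\in C_0^\infty(\bR^2)^2$,
$$
\int\big(\lambda\bar\rho u^\lambda\cdot\phi+Du^\lambda\cdot D\phi\big)\,dx=-\int f\cdot\phi\,dx=\int\bar\rho w_0\cdot\phi\,dx .
$$

Now let $\lambda\to\infty$.
Along a sequence, $\lambda u^\lambda$ converges weakly to a divergence-free $w\in L_2\cap L_q$, while $Du^\lambda\to0$ in $L_2$.
Thus $\int\bar\rho(w-w_0)\cdot\phi\,dx=0$ for all such $\phi$.
These fields are dense in the divergence-free subspace of $L_2(\bR^2)^2$.
It follows that $w=w_0$, which contradicts $w_0\notin L_q$.
\end{proof}

\section{Appendix: Korn's inequality}

\begin{lemma}\label{lem:korn}
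Suppose that $\Omega$ satisfies the flatness condition in Assumption \ref{ass} $(ii)$ with $\gamma\le1/48$.
Let $x_0\in\partial\Omega$ and $R\le R_0/16$.
If $\phi\in W^1_2(\Omega)^d$ vanishes outside $B_R(x_0)$, then
$$
\|D\phi\|_{L_2(\Omega)}\le N(d)\|\cD\phi\|_{L_2(\Omega)} .
$$
\end{lemma}

\begin{proof}
Let $r=4R$.
By \cite[Proposition 6.2 and Remark 6.1]{CDK}, there are an absolute constant $c_0\in(0,1)$ and a point $z_0$, with $|z_0-x_0|=r/2$ and $B_{r/6}(z_0)\subset\Omega$, such that the following holds.
Every $x\in\Omega_r(x_0)$ is joined to $z_0$ by a curve $\eta_x:[0,1]\to\Omega$ with $\eta_x(0)=x$ and
$$
\operatorname{Lip}\eta_x\le5r,\qquad\dist(\eta_x(t),\partial\Omega)\ge c_0rt .
$$
Let $r_x=\min\{r,\dist(x,\partial\Omega)\}$.
Let $\mathcal J$ be the union of the balls $B_{r_x}(x)$ and $B_{c_0rt}(\eta_x(t))$ over $x\in\Omega_r(x_0)$ and $t\in(0,1]$.
Then $\Omega_r(x_0)\subset\mathcal J\subset\Omega$ and $\operatorname{diam}\mathcal J\le Nr$.

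From a point in one of these balls, go radially to the center, and then follow $\eta_x$ to $z_0$.
Since
$$
\dist(\eta_x(t),\partial\mathcal J)\ge\max\{r_x-5rt,\ c_0rt\},
$$
the distance to $\partial\mathcal J$ along this path is at least an absolute multiple of the length travelled.
Thus $\mathcal J$ is a John domain with an absolute constant.

Korn's inequality on John domains \cite{ADM,DRS} gives a constant matrix $\Theta$ such that
$$
\|D\phi-\Theta\|_{L_2(\mathcal J)}\le N(d)\|\cD\phi\|_{L_2(\mathcal J)} .
$$
The ball $B_{r/6}(z_0)$ lies in $\mathcal J$ and is disjoint from $B_R(x_0)$, so $D\phi=0$ there.
Hence $r^{d/2}|\Theta|\le N\|\cD\phi\|_{L_2(\mathcal J)}$, and the lemma follows.
\end{proof}

\end{document}
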